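\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\EQ}{\mathbb E_{\mathbb Q}}
\newcommand{\1}{\mathbf 1}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\VQ}{\operatorname{Var}_{\mathbb Q}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
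\newcommand{\dd}{\,\mathrm d}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}

\title[The Order of a Random Conjugacy Class]
{Limit Theorems for the Order of a Random Conjugacy Class of the Symmetric Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $O_n$ be the order of the elements in a uniformly chosen conjugacy class of the symmetric group $\Sym_n$, that is, the least common multiple of the parts of a uniform random partition of $n$. Erd\H{o}s and Tur\'an proved in 1972 that $n^{-1/2}\log O_n$ converges in probability to a constant $A_0$. We determine the fluctuations. We prove a central limit theorem with variance of order $\sqrt n\log n$ and error $O(n^{-1/4}\sqrt{\log n})$, a local limit theorem, and moderate and large deviation principles. These results are unconditional, and the centering is a sum over prime powers. Under the Riemann hypothesis the central limit theorem also holds with the centering $A_0\sqrt n$. The corresponding statement for all direct powers of $\Sym_n$ is equivalent to the Riemann hypothesis.
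\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Choose a partition of $n$ uniformly at random, and let $Z_j$ be the number of its parts equal to $j$. Set
\[
 O_n:=\lcm\{j:Z_j\ge1\}.
\]
The partitions of $n$ are the cycle types in the symmetric group $\Sym_n$, so $O_n$ is the order of the elements in a uniformly chosen conjugacy class. Landau \cite{Landau} showed that the largest possible value of $\log O_n$ is asymptotic to $\sqrt{n\log n}$. In their series on statistical group theory, Erd\H{o}s and Tur\'an studied the typical order, both for elements and for classes. For a uniform element they proved a law of large numbers \cite{ET1} and then a central limit theorem (CLT) \cite{ET3}. For a uniform class they located the largest prime factor of $O_n$ \cite{ET5} and showed that all small primes divide $O_n$ \cite{ET6}. The last paper of the series \cite{ET7} proves that
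\begin{equation}\label{eq:ET}
 \frac{\log O_n}{\sqrt n}\longrightarrow
 A_0:=\frac{2\sqrt6}{\pi}\sum_{j\ne0}\frac{(-1)^{j+1}}{3j^2+j}
 =0.9786\ldots
 \quad\text{in probability}.
\end{equation}

The theory for elements now includes a rate of convergence \cite{BT}, a local limit theorem and large deviation estimates \cite{SZ}, and extensions to other measures \cite{GIM,SZ}. For classes, other arithmetic properties of the parts have been studied, see for example \cite{DSS}. As far as we know, however, \eqref{eq:ET} is still the best result on the size of $O_n$. The counterpart of the Erd\H{o}s--Tur\'an CLT has remained open, and even the order of the variance was unknown. The proofs for elements replace the order by the product of the cycle lengths. This fails for classes, where the logarithm of the product of the distinct parts is typically of order $\sqrt n\log n$.

In this paper we solve the distribution problem for $O_n$. We prove a CLT with a rate, a local limit theorem, a moderate deviation principle (MDP) and a large deviation principle (LDP). We also decide when $A_0\sqrt n$ can serve as the centering. The method comes from the study of the least common multiple of a Bernoulli subset of $\{1,\ldots,n\}$, a model introduced in \cite{CRSZ}. Alsmeyer, Kabluchko and Marynych \cite{AKM} proved a CLT for that model. Wang, Yang and Zhou \cite{WYZ} obtained its deviation principles from a reduction to independent large prime coordinates. We adapt their reduction to partitions by means of Fristedt's conditioning device \cite{Fristedt}.

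Section~\ref{sec:main} contains the results and an outline of the proofs. Section~\ref{sec:structure} treats the centering and the rate function. Section~\ref{sec:reduction} gives the arithmetic reduction, and Section~\ref{sec:prime} collects estimates for sums over primes. The theorems are proved in Sections~\ref{sec:CLT}, \ref{sec:dev} and~\ref{sec:centering}. Appendix~\ref{sec:appendix} supplies a local estimate for weighted geometric sums.

\section{Main results}\label{sec:main}

Our terminology for large deviations is that of \cite{DZ}. We write $\Lambda$ for the von Mangoldt function and $\cN$ for a standard normal variable. Put
\[
 T=T_n:=\frac{\sqrt{6n}}{\pi},
 \qquad
 \phi(x):=\prod_{k\ge1}(1-e^{-kx}),\quad x>0.
\]
It will turn out that $\phi(m/T)$ approximates the probability that no part is divisible by $m$. Euler's pentagonal number theorem, integrated term by term, gives
\begin{equation}\label{eq:a}
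 a:=\int_0^\infty(1-\phi(x))\dd x
 =\sum_{j\ne0}\frac{2(-1)^{j+1}}{3j^2+j},
 \qquad\text{so that}\quad aT=A_0\sqrt n.
\end{equation}

\subsection{Central and local limit theorems}

Define
\begin{equation}\label{eq:mu}
 \mu_n:=\sum_{m\ge1}\Lambda(m)\bigl(1-\phi(m/T)\bigr),
 \qquad
 \kappa:=\int_0^\infty\phi(x)(1-\phi(x))\dd x,
\end{equation}
and let $s_n^2:=\Var(\log O_n)$. One estimate covers both the global and the local behavior of $\log O_n$.

\begin{theorem}\label{thm:CLT}
As $n\to\infty$,
\begin{equation}\label{eq:moments}
 \E\log O_n=\mu_n+O(\log n),
 \qquad
 s_n^2\sim\frac{\sqrt6\,\kappa}{2\pi}\sqrt n\log n.
\end{equation}
Uniformly over all intervals $K\subset\R$, of length $|K|\le\infty$,
\begin{equation}\label{eq:interval}
\begin{split}
 \Prob(\log O_n\in K)={}&\Prob(\mu_n+s_n\cN\in K)\\
 &+O\bigg(\min\bigg\{\frac{\sqrt{\log n}}{n^{1/4}},\frac{|K|}{\sqrt n}\bigg\}
 +\frac{(\log n)^{3/2}}{n^{3/4}}\bigg).
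\end{split}
\end{equation}
\end{theorem}

Half-lines and intervals of fixed length give the following two statements.

\begin{corollary}\label{cor:CLT}
We have
\[
 \sup_{x\in\R}\bigg|\Prob\Big(\frac{\log O_n-\mu_n}{s_n}\le x\Big)-\Prob(\cN\le x)\bigg|
 =O\Big(\frac{\sqrt{\log n}}{n^{1/4}}\Big).
\]
For fixed $b>1$, uniformly in $X>0$,
\[
 \Prob(X<O_n\le bX)
 =\frac{\log b}{\sqrt{2\pi}\,s_n}
 \exp\Big\{-\frac{(\log X-\mu_n)^2}{2s_n^2}\Big\}+O(n^{-1/2}).
\]
\end{corollary}

\subsection{The centering}

In view of \eqref{eq:ET}, one would like to replace $\mu_n$ by $A_0\sqrt n$. We study this question for all direct powers of $\Sym_n$ at once. For $r\in\N$, let $O_n^{(r)}$ be the order of the elements in a uniform conjugacy class of $\Sym_n^r$. For $\re s>0$, put
\[
 G_r(s):=\int_0^\infty(1-\phi(x)^r)x^{s-1}\dd x,
 \qquad
 \kappa_r:=\int_0^\infty\phi(x)^r(1-\phi(x)^r)\dd x.
\]
Consider the statement
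\begin{equation}\label{eq:Cr}
 \frac{\log O_n^{(r)}-G_r(1)T}{\sqrt{\kappa_rT\log T}}\Longrightarrow\cN.
\end{equation}
For $r=1$ it is the CLT with the centering $A_0\sqrt n$. Below, $\rho$ runs over the nontrivial zeros of the Riemann zeta function, counted with multiplicity.

\begin{theorem}\label{thm:centering}
\leavevmode
\begin{enumerate}
\item[(i)] We have $\sum_\rho|G_1(\rho)|<\infty$ and
\[
 \mu_n=A_0\sqrt n-\sum_\rho G_1(\rho)T^\rho+O(1).
\]
\item[(ii)] For a given $r$, \eqref{eq:Cr} holds if and only if $G_r(\rho)=0$ for every zero $\rho$ with $\re\rho>1/2$.
\item[(iii)] The Riemann hypothesis is true if and only if \eqref{eq:Cr} holds for every $r\in\N$.
\end{enumerate}
\end{theorem}

\begin{remark}
If $\zeta(s)\ne0$ for $\re s>\Theta$, then part (i) and \eqref{eq:moments} give $\E\log O_n=A_0\sqrt n+O(n^{\Theta/2})$. The value $\Theta=7/8$ is announced in \cite{OAI}, and a Lean proof of the Riemann hypothesis has been reported \cite{Sutherland}. We have not examined these works and do not use them. If the latter is granted, then \eqref{eq:Cr} holds for every $r$. We do not prove that the case $r=1$ alone implies the Riemann hypothesis.
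\end{remark}

\subsection{Moderate and large deviations}

The Gaussian rate persists at every scale between $s_n$ and $\sqrt n$.

\begin{theorem}\label{thm:MDP}
Suppose that $b_n\to\infty$ and $b_nn^{-1/4}\sqrt{\log n}\to0$. Then $(\log O_n-\mu_n)/(b_ns_n)$ satisfies an LDP on $\R$ with speed $b_n^2$ and rate $x^2/2$.
\end{theorem}

At the scale of \eqref{eq:ET} the rate is no longer quadratic. For $u,x\in\R$, define
\[
 \cL(u):=\int_0^\infty\log\bigl(\phi(t)+(1-\phi(t))e^u\bigr)\dd t,
 \qquad
 \cI(x):=\sup_{u\in\R}\{ux-\cL(u)\}.
\]

\begin{theorem}\label{thm:LDP}
The sequence $T^{-1}\log O_n$ satisfies an LDP on $\R$ with speed $T/\log T$ and good rate function $\cI$. This function is finite exactly on $(0,\infty)$, and it vanishes only at $a$.
\end{theorem}

At the scale of Landau's maximum the speed changes again.

\begin{theorem}\label{thm:Landau}
For $0<x<1$,
\[
 \lim_{n\to\infty}\frac1{\sqrt n}\log\Prob\bigl(\log O_n\ge x\sqrt{n\log n}\bigr)
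 =-\pi\sqrt{2/3}\,\bigl(1-\sqrt{1-x^2}\bigr).
\]
\end{theorem}

\subsection{Proof strategies}

The letters $p$ and $q$ are reserved for primes, and $n$ is assumed to be large. The positive constants $c,C$, and those implied by $O(\cdot)$, $\ll$ and $\asymp$, depend only on parameters that are declared fixed.

We borrow the following scheme from \cite{AKM,WYZ}. The logarithm of a least common multiple is expanded as $\sum_m\Lambda(m)I_m$, where $I_m$ indicates that some element of the set is divisible by $m$. Large primes have disjoint sets of multiples in the observed range, so they contribute independent terms. The prime number theorem turns the cumulants into integrals, and the G\"artner--Ellis theorem yields the deviation principles.

Partitions present two further difficulties. The first is that parts can be as large as $n$, while the primes that fluctuate are of size $\sqrt n$. Thus the cutoff $\sqrt n$ of \cite{WYZ} falls inside the relevant range, and its deterministic error is as large as the main term. We use instead the window $(T/\log^2T,\,T\log^2T]$. With very high probability, every prime power below the window divides $O_n$ and no part lies above it. The prime powers inside the window are grouped into disjoint blocks, one for each prime.

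The second difficulty is that the multiplicities $Z_j$ are dependent, because the parts add up to $n$. The narrow window resolves this too, since the blocks occupy only a proportion $O(\log\log T/\log T)$ of the integers up to $T$. The remaining parts obey a local limit theorem and absorb the constraint. We use this on the Fourier side for Theorem~\ref{thm:CLT}, under an exponential tilt for Theorems~\ref{thm:MDP} and~\ref{thm:LDP}, and in total variation for Theorem~\ref{thm:centering}. Theorem~\ref{thm:Landau} follows from a direct count.

\section{Structure of the centering and the rate function}\label{sec:structure}

The function $\phi$ is a smooth increasing bijection from $(0,\infty)$ onto $(0,1)$. Since $\sum_{k\ge1}e^{-kx}=1/(e^x-1)$, we have
\begin{equation}\label{eq:phi}
 1-\phi(x)\le2e^{-x}\quad(x>0),
 \qquad
 \phi(x)\le e^{-1/(2x)}\quad(0<x\le1).
\end{equation}
The $j$th derivative of $\log\phi(x)=-\sum_{k,i\ge1}e^{-kix}/i$ is at most $\sum_mm^{j+1}e^{-mx}$ in absolute value. Hence, for fixed $r$, the first two derivatives of
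\[
 g_r:=1-\phi^r
\]
decay exponentially at infinity and faster than any power of $x$ at zero.

\subsection{The centering and the zeros of the zeta function}

For real $t>0$, set $\mu^{(r)}(t):=\sum_m\Lambda(m)g_r(m/t)$, so that $\mu_n=\mu^{(1)}(T)$. The next proposition is a criterion of the classical Hardy--Littlewood type for this smoothed prime sum.

\begin{proposition}\label{prop:zeros}
Fix $r\in\N$.
\begin{enumerate}
\item[(i)] We have $\sum_\rho|G_r(\rho)|<\infty$ and
$\mu^{(r)}(t)=G_r(1)t-\sum_\rho G_r(\rho)t^\rho+O(1)$.
\item[(ii)] We have $\mu^{(r)}(T_n)-G_r(1)T_n=o(\sqrt{T_n\log T_n})$ if and only if $G_r$ vanishes at every zero $\rho$ with $\re\rho>1/2$.
\end{enumerate}
Moreover, the functions $G_1,G_2,\ldots$ have no common zero in $\re s>0$.
\end{proposition}

\begin{proof}
Let $\psi_1(x):=\sum_{m\le x}\Lambda(m)(x-m)$. The explicit formula \cite[Theorem~28]{Ingham} gives
\[
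 \psi_1(x)=\frac{x^2}2-\sum_\rho\frac{x^{\rho+1}}{\rho(\rho+1)}+O(x)
\]
for $x\ge1$. Since $\sum_\rho|\rho|^{-2}<\infty$, the same holds trivially for $0<x<1$. Two integrations by parts give
\[
 \mu^{(r)}(t)=\frac1t\int_0^\infty\psi_1(tx)g_r''(x)\dd x,
 \qquad
 G_r(s)=\frac1{s(s+1)}\int_0^\infty g_r''(x)x^{s+1}\dd x.
\]
Thus $G_r(\rho)=O(|\rho|^{-2})$, and termwise integration proves (i).

If $G_r$ vanishes at all zeros with $\re\rho>1/2$, then (i) bounds the difference in (ii) by $O(\sqrt{T_n})$. Conversely, assume the estimate in (ii). The function $\mu^{(r)}$ is increasing and $T_{n+1}-T_n=O(1)$, so the estimate extends to real $t\to\infty$. Also $\mu^{(r)}(t)=O(e^{-1/t})$ for $t\le1$. For $\re s>1$,
\[
 -G_r(s)\frac{\zeta'(s)}{\zeta(s)}-\frac{G_r(1)}{s-1}
 =\int_0^\infty\bigl(\mu^{(r)}(t)-G_r(1)t\1_{\{t\ge1\}}\bigr)t^{-s-1}\dd t.
\]
The integral is holomorphic for $\re s>1/2$. Therefore $G_r$ vanishes at each zero of $\zeta$ in that half-plane.

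Finally, one integration by parts and the substitution $w=\phi(x)$ give
\[
 G_r(s)=\frac rs\int_0^1w^{r-1}\bigl(\phi^{-1}(w)\bigr)^s\dd w.
\]
The function $(\phi^{-1})^s$ is integrable and nowhere zero. By the Weierstrass approximation theorem, its moments cannot all vanish.
\end{proof}

\subsection{Properties of the LDP rate}

Put
\[
 w_u(t):=\frac{(1-\phi(t))e^u}{\phi(t)+(1-\phi(t))e^u}.
\]
As in the Bernoulli model of \cite{WYZ}, the rate is an integrated binary entropy.

\begin{proposition}\label{prop:rate}
The function $\cL$ is finite, smooth and strictly convex on $\R$. For every $x>0$ there is a unique $u\in\R$ with $\int_0^\infty w_u(t)\dd t=x$, and
\[
 \cI(x)=\int_0^\infty\Big[w_u\log\frac{w_u}{1-\phi}+(1-w_u)\log\frac{1-w_u}{\phi}\Big]\dd t<\infty.
\]
We have $\cI(x)=\infty$ for $x\le0$. The only zero of $\cI$ is $a$, and $\cI(a+h)=h^2/(2\kappa)+O(h^3)$ as $h\to0$.
\end{proposition}

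\begin{proof}
For bounded $u$, the integrand of $\cL$ and each of its derivatives in $u$ are $O(1-\phi)$. Hence $\cL$ is smooth, with $\cL'(u)=\int w_u$ and $\cL''(u)=\int w_u(1-w_u)>0$. As $u$ increases over $\R$, the value $w_u(t)$ increases from $0$ to $1$. By dominated and monotone convergence, $\cL'$ maps $\R$ onto $(0,\infty)$. For $x>0$, the supremum defining $\cI(x)$ is therefore attained where $\cL'(u)=x$. The entropy in square brackets equals $uw_u-\log(\phi+(1-\phi)e^u)$, which proves the formula.

For $x\le0$, monotone convergence and \eqref{eq:phi} give
\[
 \cI(x)\ge-\lim_{u\to-\infty}\cL(u)=-\int_0^\infty\log\phi(t)\dd t=\infty.
\]
The last assertions follow from $\cL(0)=0$, $\cL'(0)=a$ and $\cL''(0)=\kappa$.
\end{proof}

\section{Arithmetic reduction and prime blocks}\label{sec:reduction}

Following Fristedt \cite{Fristedt}, let $\Q$ be the law under which the $Z_j$, $j\ge1$, are independent with $\Q(Z_j\ge k)=e^{-jk/T}$. The size $N:=\sum_jjZ_j$ is almost surely finite. All partitions of $n$ have the same $\Q$-probability, so
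\begin{equation}\label{eq:conditioning}
 \Prob=\Q(\,\cdot\mid N=n).
\end{equation}
We write $O:=\lcm\{j:Z_j\ge1\}$, which is $O_n$ under $\Prob$. Symbols $\E$ and $\Var$ without a subscript refer to $\Prob$.

The moments of the geometric law satisfy, for $1\le k\le4$,
\begin{equation}\label{eq:geometric}
\begin{gathered}
 \EQ(jZ_j)^k\le\frac{k!\,j^ke^{-j/T}}{(1-e^{-j/T})^k}\ll T^ke^{-j/(2T)},\\
 \VQ(jZ_j)=\frac{j^2e^{-j/T}}{(1-e^{-j/T})^2}\gg T^2\quad(j\le2T).
\end{gathered}
\end{equation}
The function $x/(e^x-1)$ is bounded and decreasing, with integral $\pi^2/6$ over $(0,\infty)$. Consequently,
\begin{equation}\label{eq:N}
 \EQ N=n+O(T),
 \qquad
 \tau^2:=\VQ N\asymp T^3,
 \qquad
 \Q(N=n)\asymp T^{-3/2},
\end{equation}
where the last estimate is Proposition~\ref{prop:local}(b) for the set $\N$. In particular, every event $A$ satisfies
\begin{equation}\label{eq:transfer}
 \Prob(A)\le CT^{3/2}\Q(A).
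\end{equation}

Let $I_m$ indicate that some part is divisible by $m$. A prime power $m$ divides $O$ exactly when $I_m=1$. Hence
\begin{equation}\label{eq:Mangoldt}
 \log O=\sum_{m\ge1}\Lambda(m)I_m,
 \qquad
 \Q(I_m=0)=\phi(m/T),
 \qquad
 \EQ\log O=\mu_n.
\end{equation}

Set
\[
 \ell:=\log T,\qquad y:=T/\ell^2,\qquad M:=T\ell^2,\qquad \beta:=\sqrt{\ell/T},
\]
and let $\cD$ be the set of prime powers in $(y,M]$. This window is covered by $O(\log\ell)$ dyadic intervals. Chebyshev's bound therefore gives
\begin{equation}\label{eq:delta}
 \delta:=\sum_{m\in\cD}\frac1m\ll\frac{\log\ell}{\ell}.
\end{equation}
Let $\widetilde I_m$ indicate that some part $j\le M$ is divisible by $m$. Let $\cP$ be the set of primes with a power in $\cD$, and let $d_p$ be the least such power of $p\in\cP$. Define
\[
 B_p:=\{j\le M:d_p\mid j\},
 \qquad
 X_p:=\log p\sum_{k:\,p^k\in\cD}\widetilde I_{p^k},
 \qquad
 N_p:=\sum_{j\in B_p}jZ_j.
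\]
Finally, put
\[
 S:=\sum_{p\in\cP}X_p,\qquad B:=\bigcup_{p\in\cP}B_p,\qquad F:=\N\setminus B,
\]
and $N_B:=\sum_{p\in\cP}N_p$, $N_F:=N-N_B$. The blocks $B_p$ are our independent prime coordinates.

\begin{lemma}\label{lem:blocks}
Under $\Q$, the pairs $(X_p,N_p)$, $p\in\cP$, and the variables $Z_j$, $j\in F$, are independent. Moreover, $0\le X_p\le2\ell$, and $F$ omits at most $\delta T$ integers of $[1,T]$.
\end{lemma}

\begin{proof}
For $p\ne q$, an element of $B_p\cap B_q$ would be a multiple of $d_pd_q>y^2>M$. So the blocks are disjoint, and $(X_p,N_p)$ depends only on $(Z_j)_{j\in B_p}$. Also $X_p\le\log M\le2\ell$, and $B_p$ has at most $T/d_p$ elements in $[1,T]$.
\end{proof}

Write $\psi(y):=\sum_{m\le y}\Lambda(m)$. By \eqref{eq:Mangoldt},
\begin{equation}\label{eq:decomposition}
 \log O=\psi(y)+S+R^+-R^-,
\end{equation}
where
\[
 R^+:=\sum_{m>y}\Lambda(m)(I_m-\widetilde I_m),
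 \qquad
 R^-:=\sum_{m\le y}\Lambda(m)(1-I_m).
\]
Both remainders are nonnegative. Their sum $R:=R^++R^-$ is usually zero and has very light tails.

\begin{lemma}\label{lem:remainder}
We have $\Q(R>0)\le e^{-\ell^2/4}$, and $\Q(R\ge x)\le4e^{-\ell x/8}$ for all $x>0$. Consequently,
\begin{equation}\label{eq:remainder}
 \EQ R+\Prob(R>0)+(\E R^2)^{1/2}\ll T^{-10},
 \qquad
 \psi(y)+\EQ S=\mu_n+O(T^{-10}).
\end{equation}
\end{lemma}

\begin{proof}
Every $m$ that contributes to $R^+$ divides a part $j>M$. Since $\sum_{m\mid j}\Lambda(m)=\log j$,
\[
 R^+\le\sum_{j>M}\1_{\{Z_j\ge1\}}\log j.
\]
Thus $\Q(R^+>0)\le\sum_{j>M}e^{-j/T}\le2Te^{-\ell^2}$. The inequality $(\ell/4)\log j\le j/(2T)$ holds at $j=M$, and hence for all $j\ge M$. Therefore
\[
 \EQ e^{\ell R^+/4}\le\prod_{j>M}\bigl(1+j^{\ell/4}e^{-j/T}\bigr)
 \le\exp\Big\{\sum_{j>M}e^{-j/(2T)}\Big\}\le2.
\]

For $p\le y$, let $f_p$ be the largest power of $p$ not exceeding $y$. Then $f_p>\sqrt y$. Let $H_p$ indicate that $Z_{kf_p}=0$ for all $k\le\ell^2$. If some power $m\le y$ of $p$ has $I_m=0$, then $H_p=1$. Hence $R^-\le\ell\sum_{p\le y}H_p$. An equality $kf_p=k'f_q$ with $p\ne q$ and $k,k'\le\ell^2$ would force $f_p\mid k'$, which is impossible. So the $H_p$ are independent under $\Q$. Since $kf_p\le T$,
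\[
 \EQ H_p\le(1-e^{-1})^{\lfloor\ell^2\rfloor}\le e^{-\ell^2/3}.
\]
It follows that $\Q(R^->0)\le ye^{-\ell^2/3}$ and $\EQ e^{\ell R^-/4}\le(1+e^{-\ell^2/12})^y\le2$.

A union bound and Markov's inequality give the two probability bounds. The Cauchy--Schwarz inequality then gives $\EQ R^2\ll e^{-\ell^2/8}$. Now \eqref{eq:remainder} follows from \eqref{eq:transfer}, \eqref{eq:Mangoldt} and \eqref{eq:decomposition}.
\end{proof}

\section{Prime Riemann sums and moment estimates}\label{sec:prime}

We begin with a half-line version of the prime Riemann sums in \cite{WYZ}.

\begin{lemma}\label{lem:Riemann}
If $h$ is continuous on $(0,\infty)$ and $|h(x)|\le Ce^{-x}$, then
\[
 \frac\ell T\sum_{y<p\le M}h(p/T)\longrightarrow\int_0^\infty h(x)\dd x.
\]
\end{lemma}

\begin{proof}
Fix $k\in\N$. On $1/k<p/T\le k$, the prime number theorem and approximation by step functions give the limit $\int_{1/k}^kh$. By Chebyshev's bound, the other primes contribute $O(1/k+\sum_{i\ge k}(i+1)e^{-i})$ in the limit superior. Let $k\to\infty$.
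\end{proof}

This determines the variance and the cumulant generating function of $S$ before conditioning.

\begin{lemma}\label{lem:S}
We have $\sigma^2:=\VQ S\sim\kappa T\ell$. For fixed $u\in\R$,
\[
 \frac\ell T\log\EQ e^{uS/\ell}\longrightarrow\cL(u).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:blocks}, the variance and the logarithm are both sums over $p\in\cP$. A prime $p\in\cP$ with $p\le y$ satisfies $p^2\le M$. Such primes contribute $O(\sqrt M\ell^2)$ to the variance and $O(\sqrt M)$ to the logarithm, which is negligible. For $y<p\le M$ we have $X_p=\widetilde I_p\log p$ and, uniformly,
\[
 \frac{\log p}{\ell}\to1,
 \qquad
 0\le\Q(\widetilde I_p=0)-\phi(p/T)\le2Te^{-\ell^2}.
\]
Replacing $\log p/\ell$ by $1$ changes $\log\EQ e^{uX_p/\ell}$ by $o(1)(1-\phi(p/T))$. Now apply Lemma~\ref{lem:Riemann} to $\phi(1-\phi)$, to $1-\phi$, and to $\log(\phi+(1-\phi)e^u)$.
\end{proof}

The blocks carry only a small part of the fluctuation of the size.

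\begin{lemma}\label{lem:size}
We have
\[
 \VQ N_B\ll\delta T^3,
 \qquad
 \sum_{p\in\cP}\EQ|N_p-\EQ N_p|^3\ll\delta\ell T^4.
\]
\end{lemma}

\begin{proof}
Put $W_p:=\sum_{j\in B_p}e^{-j/(2T)}\le2T/d_p$. Then $W_p\le2\ell^2$ and $\sum_pW_p\le2\delta T$. By \eqref{eq:geometric} and independence,
\[
 \VQ N_p\ll T^2W_p,
 \qquad
 \EQ(N_p-\EQ N_p)^4\ll T^4(W_p+W_p^2)\ll T^4\ell^2W_p.
\]
By the Cauchy--Schwarz inequality, the third absolute central moment is $O(T^3\ell W_p)$. Summing over $p$ proves both bounds.
\end{proof}

For the local limit theorem we need to know that the weights $\log p$ do not concentrate on a lattice.

\begin{lemma}\label{lem:nonlattice}
For $|\alpha|\le T/\ell^2$,
\[
 \sum_{T<p\le2T}\bigl(1-\cos(\alpha\log p)\bigr)\gg\min\{\alpha^2T\ell,\ T/\ell^7\}.
\]
\end{lemma}

\begin{proof}
The sum has $(1+o(1))T/\ell$ terms. If $|\alpha|\le1/\ell$, each of them is $\gg\alpha^2\ell^2$. Otherwise, consider those $x\in(T,2T]$ for which $\alpha\log x$ lies within $\ell^{-3}$ of $2\pi\mathbb Z$. They form $O(1+|\alpha|)$ intervals, each of length $O(T\ell^{-3}/|\alpha|)$. These intervals contain
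\[
 O\bigl((1+|\alpha|)(1+T\ell^{-3}/|\alpha|)\bigr)=O(T/\ell^2)
\]
integers. So at least $T/(2\ell)$ terms of the sum are $\gg\ell^{-6}$.
\end{proof}

\section{Proof of the central and local limit theorems}\label{sec:CLT}

Normalize $S$ and $N$ by setting
\[
 U:=\frac{S-\EQ S}{\sigma},\qquad V:=\frac{N-\EQ N}{\tau},\qquad
 \nu:=\frac{n-\EQ N}{\tau},\qquad \omega:=\EQ(UV).
\]
By \eqref{eq:N}, $\nu=O(T^{-1/2})$. Since $U$ and $N_F$ are independent under $\Q$, Lemma~\ref{lem:size} gives $\omega=O(\sqrt\delta)=o(1)$.

\subsection{The conditional characteristic function}

For $z\in\mathbb C$ and $\eta\in\R$, put
\[
 \Phi(z,\eta):=\EQ e^{zU+i\eta V},\qquad \Psi(z):=\E e^{zU}.
\]
Fourier inversion of the condition $N=n$ gives Bartlett's formula (see \cite{Holst}),
\begin{equation}\label{eq:Bartlett}
 \Psi(z)=\int_{-\pi\tau}^{\pi\tau}\Phi(z,\eta)e^{-i\eta\nu}\dd\eta
 \bigg/\int_{-\pi\tau}^{\pi\tau}\Phi(0,\eta)e^{-i\eta\nu}\dd\eta.
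\end{equation}
To first order, the conditioning only multiplies the variance by $1-\omega^2$.

\begin{proposition}\label{prop:Psi}
If $|\re z|\le1$ and $|\im z|\le\ell$, then
\begin{equation}\label{eq:Psi}
 \Psi(z)=e^{(1-\omega^2)z^2/2}
 +O\bigl(\beta(1+|z|^3)e^{-(\im z)^2/4}+T^{-10}\bigr).
\end{equation}
If $\xi$ is real and $\ell\le|\xi|\le\sigma T/\ell^2$, then $\Psi(i\xi)=O(T^{-10})$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:blocks}, $zU+i\eta V$ is the sum of the independent centered variables
\[
 z\frac{X_p-\EQ X_p}{\sigma}+i\eta\frac{N_p-\EQ N_p}{\tau}\quad(p\in\cP),
 \qquad
 i\eta\frac{j(Z_j-\EQ Z_j)}{\tau}\quad(j\in F).
\]
Their real parts are at most $2\ell/\sigma\ll\beta$ in absolute value. By \eqref{eq:geometric}, \eqref{eq:delta} and Lemma~\ref{lem:size}, the sum of their third absolute moments is
\[
 \ll|z|^3\frac\ell\sigma+|\eta|^3\frac{(1+\delta\ell)T^4}{\tau^3}
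 \ll\beta(|z|^3+|\eta|^3).
\]
For $|\eta|\le\ell$ this is $o(1)$. Lemma~\ref{lem:cumulant} and $\nu=O(\beta)$ then give
\begin{equation}\label{eq:Phi}
 \Phi(z,\eta)e^{-i\eta\nu}
 =e^{z^2/2+i\omega z\eta-\eta^2/2}\bigl(1+O(\beta(1+|z|^3+|\eta|^3))\bigr).
\end{equation}
Because $|\omega|\le1/2$, the exponent has real part at most $1/2-((\im z)^2+\eta^2)/4$. The integral of the exponential over $\eta\in\R$ equals $\sqrt{2\pi}\,e^{(1-\omega^2)z^2/2}$.

For $\ell<|\eta|\le\pi\tau$ we use the parts outside the blocks. By independence, \eqref{eq:Phi} at $\eta=0$, and Proposition~\ref{prop:local}(a),
\[
 |\Phi(z,\eta)|\le\Phi(\re z,0)\,\bigl|\EQ e^{i\eta N_F/\tau}\bigr|\ll e^{-c\ell^2}.
\]
So the numerator in \eqref{eq:Bartlett} is $\sqrt{2\pi}$ times the right-hand side of \eqref{eq:Psi}. In particular, the denominator is $\sqrt{2\pi}+O(\beta)$. This proves \eqref{eq:Psi}.

For the second assertion, put $\alpha:=\xi/\sigma$ and $\theta:=\eta/\tau$, and let $T<p\le2T$. For $k=0,1,2$, consider the event that $Z_p=k$ and that $Z_j=0$ for all other $j\in B_p$. Its $\Q$-probability is at least $e^{-4}\phi(1)$. On these three events, $Y:=\alpha X_p+\theta N_p$ takes the values
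\[
 0,\qquad \alpha\log p+\theta p,\qquad \alpha\log p+2\theta p.
\]
If $Y'$ is an independent copy of $Y$, then
\begin{align*}
 1-|\EQ e^{iY}|^2&=\EQ\bigl(1-\cos(Y-Y')\bigr)\\
 &\gg\bigl(1-\cos(\alpha\log p+\theta p)\bigr)+\bigl(1-\cos(\theta p)\bigr)\\
 &\ge\tfrac12\bigl(1-\cos(\alpha\log p)\bigr).
\end{align*}
The last step uses $|\sin(s-t)|\le|\sin s|+|\sin t|$. Multiplying over $p$ and applying Lemma~\ref{lem:nonlattice}, we obtain, uniformly in $\eta$,
\[
 |\Phi(i\xi,\eta)|\le\exp\bigl(-c\min\{\xi^2,T/\ell^7\}\bigr)\le e^{-c\ell^2}.
\]
Substitution into \eqref{eq:Bartlett} finishes the proof.
\end{proof}

\subsection{Completion of the proof of Theorem~\ref{thm:CLT}}

Apply Cauchy's estimates to \eqref{eq:Psi} on the unit disc. This gives $\E U=O(\beta)$ and $\E U^2=1-\omega^2+O(\beta)$. By \eqref{eq:decomposition} and \eqref{eq:remainder},
\begin{equation}\label{eq:logO}
 \log O_n=\mu_n+\sigma U+R^+-R^-+\varepsilon_n,
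\end{equation}
where $\varepsilon_n=O(T^{-10})$ is deterministic. Hence
\[
 \E\log O_n=\mu_n+O(\sigma\beta),
 \qquad
 \chi^2:=s_n^2/\sigma^2=1-\omega^2+O(\beta),
\]
where we take $\chi>0$. Since $\sigma\beta\asymp\ell$ and $\sigma^2\sim\kappa T\ell$, this proves \eqref{eq:moments}.

Put $\Delta(z):=\Psi(z)-e^{\chi^2z^2/2}$ and $H:=\sigma T/\ell^2$. On the unit disc, $\Delta$ is $O(\beta)$ and vanishes at the origin. The Schwarz lemma gives $\Delta(i\xi)=O(\beta|\xi|)$ for $|\xi|\le1$. For $1\le|\xi|\le H$, Proposition~\ref{prop:Psi} gives $\Delta(i\xi)\ll\beta|\xi|^3e^{-\xi^2/4}+T^{-10}$. Therefore
\begin{equation}\label{eq:Delta}
 \int_{-H}^H|\Delta(i\xi)|\Big(1+\frac1{|\xi|}\Big)\dd\xi\ll\beta.
\end{equation}

Let $J$ be a bounded interval of positive length. Selberg's construction (see \cite{Vaaler}) provides continuous integrable functions $h^-\le\1_J\le h^+$ with $\|h^\pm-\1_J\|_1=2\pi/H$, whose Fourier transforms $\widehat h^\pm(\xi)=\int h^\pm(x)e^{-i\xi x}\dd x$ vanish outside $[-H,H]$. In particular,
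\[
 |\widehat h^\pm(\xi)|\le\min\{|J|,2/|\xi|\}+2\pi/H.
\]
By Fourier inversion and \eqref{eq:Delta},
\[
 |\E h^\pm(U)-\E h^\pm(\chi\cN)|\ll\beta\min\{|J|,1\}+1/H.
\]
The density of $\chi\cN$ is bounded, so $\E h^\pm(\chi\cN)=\Prob(\chi\cN\in J)+O(1/H)$. It follows that
\[
 \Prob(U\in J)=\Prob(\chi\cN\in J)+O\bigl(\beta\min\{|J|,1\}+1/H\bigr).
\]
By monotone limits this holds for every interval. Take $J=(K-\mu_n-\varepsilon_n)/\sigma$. In view of \eqref{eq:logO}, the event $\{R>0\}$ and the shift $\varepsilon_n$ change the two probabilities by $O(T^{-10})$. Finally,
\[
 \beta\asymp n^{-1/4}\sqrt{\log n},\qquad
 \beta/\sigma\asymp n^{-1/2},\qquad
 1/H\asymp n^{-3/4}(\log n)^{3/2}.
\]
This proves \eqref{eq:interval}. Corollary~\ref{cor:CLT} follows, because the density of $\mu_n+s_n\cN$ has derivative $O(s_n^{-2})$.

\section{Proof of the deviation results}\label{sec:dev}

\subsection{Conditioning under an exponential tilt}

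The crude bound \eqref{eq:transfer} gives no lower estimates, and it is too weak when $b_n$ grows slowly. The following comparison is valid on both scales.

\begin{proposition}\label{prop:tilt}
Fix $u_0>0$. Uniformly for real $|u|\le u_0$,
\[
 \log\E e^{uS/\ell}=\log\EQ e^{uS/\ell}+O\bigl(1+\delta u^2T/\ell\bigr).
\]
\end{proposition}

\begin{proof}
Let $\Q_u$ have density $e^{uS/\ell}/\EQ e^{uS/\ell}$ with respect to $\Q$. The subscript $u$ will mark moments under this law. By \eqref{eq:conditioning},
\begin{equation}\label{eq:ratio}
 \frac{\E e^{uS/\ell}}{\EQ e^{uS/\ell}}=\frac{\Q_u(N=n)}{\Q(N=n)}.
\end{equation}
Under $\Q_u$ the blocks are still independent. The variable $N_F$ keeps its law and is independent of them. Writing $f(k):=\Q(N_F=k)$, we get
\[
 \Q_u(N=n)=\E_uf(n-N_B).
\]
Proposition~\ref{prop:local}(b) bounds this from above by $CT^{-3/2}$.

For the lower bound, recall that $0\le X_p/\ell\le2$. So the law of each block under $\Q_u$ has density at most $e^{2u_0}$ with respect to its law under $\Q$. The variance of a function of one block therefore grows by at most this factor. By Lemmas~\ref{lem:S} and~\ref{lem:size},
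\[
 \Var_uS\ll T\ell,\qquad \Var_uN_B\ll\delta T^3,
\]
and hence
\[
 \frac{\mathrm d}{\mathrm du}\E_uN_B=\Cov_u(S/\ell,N_B)=O\bigl(T^2\sqrt{\delta/\ell}\bigr).
\]
By Chebyshev's inequality and \eqref{eq:N}, with $\Q_u$-probability at least $1/2$,
\[
 |n-N_B-\EQ N_F|\le d:=C\bigl(T^{3/2}+|u|T^2\sqrt{\delta/\ell}\bigr).
\]
Since $d=o(T^2)$, Proposition~\ref{prop:local}(c) yields $\Q_u(N=n)\gg T^{-3/2}e^{-Cd^2/T^3}$. Here $d^2/T^3\ll1+\delta u^2T/\ell$. Insert both bounds and \eqref{eq:N} into \eqref{eq:ratio}.
\end{proof}

\subsection{Completion of the LDP and MDP proofs}

We use the G\"artner--Ellis theorem \cite[Theorem~2.3.6]{DZ} in the following form. Suppose that $v_n\to\infty$ and that $v_n^{-1}\log\E e^{v_nuY_n}$ converges, for every $u\in\R$, to a finite differentiable function. Then $Y_n$ satisfies an LDP with speed $v_n$, and the Legendre transform of the limit is a good rate function for it. We also use that an LDP with a good rate function passes to exponentially equivalent sequences \cite[Theorem~4.2.13]{DZ}. By \eqref{eq:transfer} and Lemma~\ref{lem:remainder},
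\begin{equation}\label{eq:tail}
 \Prob(R\ge x)\le CT^{3/2}e^{-\ell x/8},\qquad x>0.
\end{equation}

Since $\delta\to0$, Proposition~\ref{prop:tilt} and Lemma~\ref{lem:S} give $(\ell/T)\log\E e^{uS/\ell}\to\cL(u)$ for each fixed $u$. Thus $S/T$ satisfies the LDP with speed $T/\ell$ and rate $\cI$. We have $\psi(y)/T\to0$. So \eqref{eq:decomposition}, and \eqref{eq:tail} with $x=\varepsilon T$, show that $T^{-1}\log O_n$ is exponentially equivalent to $S/T$. Together with Proposition~\ref{prop:rate}, this proves Theorem~\ref{thm:LDP}.

Now let $b_n$ be as in Theorem~\ref{thm:MDP}, so that $b_n\beta\to0$. Fix $\lambda\in\R$. The variables $\lambda b_n(X_p-\EQ X_p)/s_n$ are uniformly $O(b_n\beta)$, and the sum of their third absolute moments is $O(b_n^3\beta)$. By Lemma~\ref{lem:cumulant} and $s_n\sim\sigma$,
\[
 \log\EQ e^{\lambda b_n(S-\EQ S)/s_n}
 =\frac{\lambda^2b_n^2\sigma^2}{2s_n^2}+O(b_n^3\beta)
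 =\Big(\frac{\lambda^2}2+o(1)\Big)b_n^2.
\]
Apply Proposition~\ref{prop:tilt} with $u=\lambda b_n\ell/s_n=O(b_n\beta)$. Its error term is $O(1+\delta b_n^2)=o(b_n^2)$, so the same asymptotic formula holds under $\Prob$. Hence $(S-\EQ S)/(b_ns_n)$ satisfies the LDP with speed $b_n^2$ and rate $x^2/2$. We have $\ell b_ns_n/(b_n^2+\ell)\to\infty$. Therefore \eqref{eq:logO}, and \eqref{eq:tail} with $x=\varepsilon b_ns_n$, give exponential equivalence with $(\log O_n-\mu_n)/(b_ns_n)$. This proves Theorem~\ref{thm:MDP}.

\subsection{Deviations at Landau's scale}

Let $\mathsf p(k)$ be the number of partitions of $k$, and let $\mathsf g(k)$ be the largest order of an element of $\Sym_k$. Both functions are nondecreasing. We use the classical formulas \cite{HR,Landau}
\[
 \log\mathsf p(k)\sim\pi\sqrt{2k/3},\qquad \log\mathsf g(k)\sim\sqrt{k\log k}.
\]
Let $0<x_1<x<x_2<1$, and let $Q_n$ be the number of partitions of $n$ whose order $m$ satisfies $\log m\ge x\sqrt{n\log n}$.

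Put $k=\lfloor x_2^2n\rfloor$, and fix a partition of $k$ of order $\mathsf g(k)$. Adjoining it to an arbitrary partition of $n-k$ shows that $Q_n\ge\mathsf p(n-k)$.

Conversely, take a partition counted by $Q_n$, of order $m$. For every prime power exactly dividing $m$, choose a part divisible by it. Let $A$ be the set of chosen part sizes. Then $\lcm A=m$, so Landau's formula shows that the elements of $A$ add up to at least $x_1^2n$. The distinct prime factors of an integer add up to at most that integer. Hence the distinct prime factors of $m$ add up to at most $n$. Since the first $i$ primes have sum $\gg i^2\log i$, we get $|A|\le C\sqrt{n/\log n}$.

The number of $i$-element subsets of $\N$ with sum at most $n$ is at most $\binom ni/i!\le(e^2n/i^2)^i$. The last expression increases for $i\le\sqrt n$, so there are $e^{o(\sqrt n)}$ possible sets $A$. Removing one part of each size in $A$ gives
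\[
 Q_n\le e^{o(\sqrt n)}\,\mathsf p\bigl(\lfloor(1-x_1^2)n\rfloor\bigr).
\]
Divide both bounds by $\mathsf p(n)$ and let $x_1,x_2\to x$. This proves Theorem~\ref{thm:Landau}.

\section{Proof of the centering theorem}\label{sec:centering}

We first extend the CLT to direct powers. The total variation argument below is a standard one for conditioned sequences \cite{Fristedt,AT}.

\begin{proposition}\label{prop:powers}
For fixed $r\in\N$,
\[
 \frac{\log O_n^{(r)}-\mu^{(r)}(T)}{\sqrt{\kappa_rT\ell}}\Longrightarrow\cN.
\]
\end{proposition}

\begin{proof}
Let $f(k)=\Q(N_F=k)$ as before. The law of $(Z_j)_{j\in B}$ under $\Prob$ has density
\[
 D:=f(n-N_B)/\Q(N=n)
\]
with respect to its law under $\Q$. By Lemma~\ref{lem:size} and \eqref{eq:N}, we have $\VQ N_F\sim\tau^2$, and $(n-N_B-\EQ N_F)/\tau\to0$ in $\Q$-probability. Proposition~\ref{prop:local}(b), applied to $F$ and to $\N$, shows that $D\to1$ in $\Q$-probability. Since $D\ge0$ and $\EQ D=1$, it follows that $\EQ|D-1|\to0$. Thus the two laws are at total variation distance $o(1)$, and so are their $r$-fold products.

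A uniform class of $\Sym_n^r$ is given by $r$ independent uniform partitions. Its order is the least common multiple of all their parts. We mark the quantities attached to the $i$th partition by the superscript $[i]$, and set
\[
 S^{(r)}:=\sum_{m\in\cD}\Lambda(m)\max_{i\le r}\widetilde I_m^{[i]}.
\]
The von Mangoldt expansion gives the pointwise bound
\begin{equation}\label{eq:powers}
 \bigl|\log O^{(r)}-\psi(y)-S^{(r)}\bigr|\le R^{[1]}+\cdots+R^{[r]}.
\end{equation}
By \eqref{eq:remainder}, the right-hand side vanishes with $\Prob^{\otimes r}$-probability $1-o(1)$. Since $S^{(r)}$ depends only on the coordinates in $B$, it suffices to find its limit law under $\Q^{\otimes r}$.

Under this measure, $\log O^{(r)}$ has mean $\mu^{(r)}(T)$. By \eqref{eq:powers} and \eqref{eq:remainder}, the mean of $\psi(y)+S^{(r)}$ is $\mu^{(r)}(T)+o(1)$. Moreover, $S^{(r)}$ is a sum over $p\in\cP$ of independent variables with values in $[0,2\ell]$. The proof of Lemma~\ref{lem:S}, with $\phi^r$ in place of $\phi$, shows that its variance is asymptotic to $\kappa_rT\ell$. The Lyapunov ratio is $O(\beta)$, and Lyapunov's theorem applies.
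\end{proof}

Part (i) of Theorem~\ref{thm:centering} is Proposition~\ref{prop:zeros}(i) with $r=1$, combined with \eqref{eq:a}. By Proposition~\ref{prop:powers}, the convergence \eqref{eq:Cr} holds if and only if
\[
 \mu^{(r)}(T)-G_r(1)T=o(\sqrt{T\ell}).
\]
So part (ii) follows from Proposition~\ref{prop:zeros}(ii). Under the Riemann hypothesis, the condition in (ii) is vacuous for every $r$. If the Riemann hypothesis fails, the functional equation provides a zero $\rho$ with $\re\rho>1/2$. By the last assertion of Proposition~\ref{prop:zeros}, $G_r(\rho)\ne0$ for some $r$, and \eqref{eq:Cr} fails for this $r$. This proves part (iii).

\appendix

\section{A local estimate for weighted geometric sums}\label{sec:appendix}

The estimates here are of a standard kind; compare \cite{Fristedt}. We give proofs because we need them uniformly over subsets of $\N$ and for complex parameters. The first is a cumulant expansion.

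\begin{lemma}\label{lem:cumulant}
There is an absolute constant $\varepsilon_0>0$ with the following property. Let $w$ be a centered complex random variable with $|\re w|\le1$ and $\varepsilon:=\E|w|^3\le\varepsilon_0$. Then
\[
 \E e^w=\exp\bigl\{\tfrac12\E w^2+O(\varepsilon)\bigr\}.
\]
\end{lemma}

\begin{proof}
We have $|e^w-1-w-w^2/2|\le e|w|^3/6$, so $\E e^w=1+\frac12\E w^2+O(\varepsilon)$. Since $|\E w^2|\le\varepsilon^{2/3}$, taking the logarithm adds an error $O(\varepsilon^{4/3})$.
\end{proof}

The second describes the total size of the parts that lie in a dense set.

\begin{proposition}\label{prop:local}
Let $F\subset\N$ be any set that omits at most $T/10$ integers of $[1,T]$. Let $N_F:=\sum_{j\in F}jZ_j$ have mean $m_F$ and variance $\tau_F^2$ under $\Q$. For large $T$ we have $\tau_F^2\asymp T^3$, and the following estimates hold uniformly in $F$.
\begin{enumerate}
\item[(a)] For $|\theta|\le\pi$,
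\[
 |\EQ e^{i\theta N_F}|\le\exp\bigl(-c\min\{T^3\theta^2,T\}\bigr).
\]
\item[(b)] For every integer $k$,
\[
 \sqrt{2\pi}\,\tau_F\,\Q(N_F=k)=e^{-(k-m_F)^2/(2\tau_F^2)}+O(T^{-1/2}).
\]
\item[(c)] For every integer $k$ with $|k-m_F|\le cT^2$,
\[
 \Q(N_F=k)\gg T^{-3/2}e^{-C(k-m_F)^2/T^3}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
For $1/(2T)\le t\le2/T$, let $\Q^t$ be the law of independent variables $Z_j$ with $\Q^t(Z_j\ge k)=e^{-jkt}$. Then $\Q=\Q^{t_0}$ with $t_0=1/T$. We prove (a) and (b) uniformly for all these laws, with the mean and variance taken under $\Q^t$. By \eqref{eq:geometric}, with $1/t$ in place of $T$, the variance of $N_F$ is $\asymp T^3$. Also, the third absolute central moments of the summands add up to $O(T^4)$.

For $j\le T$ we have $e^{-jt}\ge e^{-2}$, and hence
\[
 |\E_{\Q^t}e^{i\theta jZ_j}|^2
 =\Big(1+\frac{2e^{-jt}(1-\cos j\theta)}{(1-e^{-jt})^2}\Big)^{-1}
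 \le e^{-c(1-\cos j\theta)}.
\]
If $|\theta|\le2\pi/T$, then $1-\cos j\theta\gg j^2\theta^2$ for $j\le T/2$. The sum of these terms over $j\in F$ is $\gg T^3\theta^2$. If $2\pi/T<|\theta|\le\pi$, then $|\sum_{j\le T}\cos j\theta|\le\pi/|\theta|\le T/2$. In that case
\[
 \sum_{j\in F,\,j\le T}(1-\cos j\theta)\ge\lfloor T\rfloor-\frac T2-\frac T5\ge\frac T4.
\]
This proves (a).

By Lemma~\ref{lem:cumulant}, the characteristic function of $(N_F-m_F)/\tau_F$ at $\eta$ is $e^{-\eta^2/2}(1+O(T^{-1/2}|\eta|^3))$ for $|\eta|\le\log T$. By (a), it is $O(e^{-c\log^2T})$ for $\log T<|\eta|\le\pi\tau_F$. Fourier inversion gives (b).

For (c), put $\cK(t):=-\sum_{j\in F}\log(1-e^{-jt})$. Under $\Q^t$, the variable $N_F$ has mean $-\cK'(t)$ and variance $\cK''(t)\asymp T^3$. If $c$ is small enough, there is therefore a value $t$ in the allowed range with $-\cK'(t)=k$ and $|t-t_0|\ll|k-m_F|/T^3$. For this value, (b) gives $\Q^t(N_F=k)\gg T^{-3/2}$. Now $\Q^t(N_F=k)$ equals $e^{-tk-\cK(t)}$ times the number of partitions of $k$ with parts in $F$. Hence, by Taylor's formula,
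\[
 \frac{\Q(N_F=k)}{\Q^t(N_F=k)}
 =e^{-\cK(t_0)+\cK(t)+(t_0-t)\cK'(t)}
 \ge e^{-CT^3(t-t_0)^2}.
\]
This proves (c).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKM} G. Alsmeyer, Z. Kabluchko and A. Marynych, \emph{Limit theorems for the least common multiple of a random set of integers}, Trans. Amer. Math. Soc. \textbf{372} (2019), 4585--4603.

\bibitem{AT} R. Arratia and S. Tavar\'e, \emph{Independent process approximations for random combinatorial structures}, Adv. Math. \textbf{104} (1994), 90--154.

\bibitem{BT} A. D. Barbour and S. Tavar\'e, \emph{A rate for the Erd\H{o}s--Tur\'an law}, Combin. Probab. Comput. \textbf{3} (1994), 167--176.

\bibitem{CRSZ} J. Cilleruelo, J. Ru\'e, P. \v{S}arka and A. Zumalac\'arregui, \emph{The least common multiple of random sets of positive integers}, J. Number Theory \textbf{144} (2014), 92--104.

\bibitem{DSS} C. Dartyge, A. S\'ark\"ozy and M. Szalay, \emph{On the number of prime factors of summands of partitions}, J. Th\'eor. Nombres Bordeaux \textbf{18} (2006), 73--87.

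\bibitem{DZ} A. Dembo and O. Zeitouni, \emph{Large Deviations Techniques and Applications}, 2nd ed., Springer, 1998.

\bibitem{ET1} P. Erd\H{o}s and P. Tur\'an, \emph{On some problems of a statistical group theory. I}, Z. Wahrscheinlichkeitstheorie Verw. Gebiete \textbf{4} (1965), 175--186.

\bibitem{ET3} P. Erd\H{o}s and P. Tur\'an, \emph{On some problems of a statistical group theory. III}, Acta Math. Acad. Sci. Hungar. \textbf{18} (1967), 309--320.

\bibitem{ET5} P. Erd\H{o}s and P. Tur\'an, \emph{On some problems of a statistical group theory. V}, Period. Math. Hungar. \textbf{1} (1971), 5--13.

\bibitem{ET6} P. Erd\H{o}s and P. Tur\'an, \emph{On some problems of a statistical group theory. VI}, J. Indian Math. Soc. (N.S.) \textbf{34} (1970), 175--192.

\bibitem{ET7} P. Erd\H{o}s and P. Tur\'an, \emph{On some problems of a statistical group theory. VII}, Period. Math. Hungar. \textbf{2} (1972), 149--163.

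\bibitem{Fristedt} B. Fristedt, \emph{The structure of random partitions of large integers}, Trans. Amer. Math. Soc. \textbf{337} (1993), 703--735.

\bibitem{GIM} A. Gnedin, A. Iksanov and A. Marynych, \emph{A generalization of the Erd\H{o}s--Tur\'an law for the order of random permutation}, arXiv:1104.4953.

\bibitem{HR} G. H. Hardy and S. Ramanujan, \emph{Asymptotic formulae in combinatory analysis}, Proc. London Math. Soc. (2) \textbf{17} (1918), 75--115.

\bibitem{Holst} L. Holst, \emph{Two conditional limit theorems with applications}, Ann. Statist. \textbf{7} (1979), 551--557.

\bibitem{Ingham} A. E. Ingham, \emph{The Distribution of Prime Numbers}, Cambridge University Press, 1932.

\bibitem{Landau} E. Landau, \emph{\"Uber die Maximalordnung der Permutationen gegebenen Grades}, Arch. Math. Phys. (3) \textbf{5} (1903), 92--103.

\bibitem{OAI} OpenAI, \emph{The quasi-Riemann hypothesis: a zero-free half-plane $\re s>7/8$}, preprint, September 2026, \url{https://github.com/openai/math}.

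\bibitem{SZ} J. Storm and D. Zeindler, \emph{The order of large random permutations with cycle weights}, Electron. J. Probab. \textbf{20} (2015), no.~126, 1--34.

\bibitem{Sutherland} A. V. Sutherland, \emph{Verification files for the Lean proof of the Riemann Hypothesis}, November 2026, as cited in arXiv:2612.11409.

\bibitem{Vaaler} J. D. Vaaler, \emph{Some extremal functions in Fourier analysis}, Bull. Amer. Math. Soc. (N.S.) \textbf{12} (1985), 183--216.

\bibitem{WYZ} S. Wang, G. Yang and W. Zhou, \emph{Functional limit theorems for random least common multiples}, arXiv:2607.08129.

\end{thebibliography}

\end{document}
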